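\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Global Rigidity on Algebraic Surfaces]{Rigidity and Global Rigidity of Generic Frameworks on Algebraic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson, McCourt and Nixon found necessary conditions for a generic framework on a cylinder, cone or ellipsoid to be globally rigid, and conjectured that they are sufficient on the first two surfaces. The cylinder case was settled by Jackson and Nixon. We prove that the conditions are sufficient on the cone, and that on the ellipsoid they are sufficient for all graphs but one. Our sufficiency theorem holds on every irreducible algebraic surface other than the plane, sphere and circular cylinder, and gives a characterisation on a class which includes all the remaining quadrics and compact nonsingular surfaces. We also characterise generic rigidity on the ellipsoid, and on every other irreducible surface without continuous symmetry.
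\end{abstract}

\maketitle

\section{Introduction}

A bar-joint framework $(G,p)$ consists of a finite simple graph $G=(V,E)$ and a placement $p$ of its vertices in Euclidean space. Two placements are \emph{equivalent} when they give each edge the same length, and \emph{congruent} when they give each pair of vertices the same distance. The framework is \emph{globally rigid} if all equivalent placements are congruent to $p$, and \emph{rigid} if this holds for those close to $p$. It is \emph{redundantly rigid} if $(G-e,p)$ is rigid for each $e\in E$. By results of Hendrickson \cite{Hdk}, Connelly \cite{Con}, and Jackson and Jord\'an \cite{JJ}, a generic framework in the plane with at least four vertices is globally rigid exactly when it is $3$-connected and redundantly rigid. The same is true on the sphere \cite{CW}.

We use these definitions with all placements restricted to a \emph{surface} $\M$, by which we mean a $2$-dimensional subset of $\bR^3$ defined by an irreducible real polynomial $h$. Let $\G$ be the group of isometries of $\bR^3$ which preserve $\M$, and let $\ell=\dim\G$. We have $\ell\leq1$ unless $\M$ is a plane, a sphere or a circular cylinder. For example, $\ell=1$ for the cone $\C$ given by $x^2+y^2=z^2$, and $\ell=0$ for the ellipsoid $\E$ given by $x^2+ay^2+bz^2=1$, where $1<a<b$ are rational. Jackson, McCourt and Nixon proved the following, which we quote in the form given in \cite{JN1}.

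\begin{thm}[\cite{JMN}]\label{thm:jmn}
Let $(G,p)$ be a generic globally rigid framework with at least $7-\ell$ vertices on the circular cylinder, $\C$ or $\E$. Then $(G,p)$ is redundantly rigid. Moreover $G$ is $2$-connected in the first two cases and connected in the third.
\end{thm}

They conjectured that the converse holds on the cylinder and the cone, and noted that they knew no counterexample on the ellipsoid. Jackson and Nixon obtained a stress matrix condition for generic families of concentric cylinders and ellipsoids \cite{JN1}, and then proved the conjecture for the cylinder \cite{JN2}. To our knowledge the other two cases have remained open.

We treat all surfaces with $\ell\leq1$ together. The \emph{bowtie} is the union of two copies of $K_5$ with one vertex in common. We call $\M$ \emph{tame} if it has finitely many real singular points and, for all $R,\epsilon>0$, there is a compact set $K$ such that, for each $x\in\M\setminus\G K$, the points of $\M$ within distance $R$ of $x$ lie within $\epsilon$ of some plane. Compact nonsingular surfaces are tame. So are quadrics, since $|\nabla h|$ tends to infinity on $\M/\G$ while the second derivatives of $h$ are constant.

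\begin{thm}\label{thm:main}
Let $\M$ be a surface with $\ell\leq1$, and let $(G,p)$ be a generic framework on $\M$, where $G$ is connected and has $n\geq7-\ell$ vertices. Consider the statements:
\begin{itemize}
\item[(a)] $(G,p)$ is redundantly rigid, and $G$ is $(\ell+1)$-connected and is not the bowtie;
\item[(b)] every framework on $\M$ equivalent to $(G,p)$ is $(G,gp)$ for some $g\in\G$;
\item[(c)] $(G,p)$ is globally rigid on $\M$.
\end{itemize}
Then {\rm(a)} implies {\rm(b)}, and {\rm(b)} is equivalent to {\rm(c)}. If $\M$ is tame then all three are equivalent.
\end{thm}

When $\G$ is nontrivial, moving one component shows that a disconnected generic framework is not globally rigid. Hence we obtain:

\begin{cor}
A generic framework on $\C$ with at least six vertices is globally rigid if and only if it is $2$-connected and redundantly rigid. A generic framework on $\E$ with at least seven vertices is globally rigid if and only if it is connected and redundantly rigid and its graph is not the bowtie.
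\end{cor}

Neither bound on the number of vertices can be lowered, see Section \ref{sec:remarks}. Our method also determines the rigidity matroid.

\begin{thm}\label{thm:laman}
Let $\M$ be a surface with $\ell\leq1$. A graph is independent on $\M$ if and only if it contains no $K_5$ and each nonempty subgraph $(V',E')$ has $|E'|\leq2|V'|-\ell$. A generic framework with $n\geq6-\ell$ vertices is rigid if and only if its graph has an independent subgraph with $2n-\ell$ edges.
\end{thm}

The case $\ell=1$ is due to Nixon, Owen and Power \cite{NOP2}. For the ellipsoid the problem is raised in \cite{JMN}, and this answer was recently suggested by Deniz, Guler and Nixon \cite[Section 7]{DGN}.

The proof runs as follows. We regard two equivalent generic placements of a circuit as a single placement in $\M\times\M$. A dimension count shows that a vertex of degree three can then move on a surface, and a vertex of degree four on a curve, while all other vertices stay fixed. The first situation yields an isometry of $\M$; this step is analogous to results of Jackson, Jord\'an and Szabadka \cite{JJS} and Tanigawa \cite{Tan} in Euclidean space. When $\ell\leq1$, however, a circuit need not have a vertex of degree three. We then study the curves along a cycle of vertices of degree four. The geometry needed for this is developed in Sections \ref{sec:pairs} and \ref{sec:confocal}. It is related to Ivory's theorem on confocal quadrics \cite{IT}, whose connection with bipartite frameworks was studied by Stachel \cite{Sta}. We analyse the cycle in Section \ref{sec:four} and circuits in Section \ref{sec:circuits}, and prove Theorem \ref{thm:main} in Section \ref{sec:global}.

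\section{Generic Frameworks on Surfaces}\label{sec:generic}

From now on $\ell\leq1$. Since $\G$ is an algebraic group, its identity component $\G^0$ is trivial, or consists of the rotations about an axis, or consists of the translations in one direction. A \emph{mirror} is a plane whose reflection belongs to $\G$. Frameworks are always real, but in geometric arguments we also use the complex points of $\M$, and we extend the dot product bilinearly with $|x|^2=x\cdot x$.

Let $k\subset\bC$ be the algebraic closure of the field generated by the coefficients of $h$. We write $\td(a/b)$ for the transcendence degree of $k(a,b)$ over $k(b)$, and $\td(a)$ for that of $k(a)$ over $k$. Here maps, subspaces and curves are identified with their coordinates. The \emph{locus of $a$ over $b$} is the smallest variety containing $a$ and defined over $\overline{k(b)}$. It is irreducible of dimension $\td(a/b)$, and $a$ is a smooth point of it. Hence, if $a$ and $b$ are real, it has real points which are generic over any given countable field.

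As $\partial$ ranges over the $k$-derivations of $\bC$, the vector $\partial a$ fills the tangent space at $a$ of the locus of $a$ over $k$. Since a real normal vector has nonzero length, a real generic point $x\in\M$ has the following property:
\begin{equation}\label{eq:normal}
\text{if $\xi\in\bC^3$, $|\xi|^2=0$ and $\xi\cdot\partial x=0$ for all $\partial$, then $\xi=0$.}
\end{equation}

We write $p_v$ for the position of $v$, and $p_X$ for the restriction of $p$ to $X$. A framework with $n$ vertices is \emph{generic} if $\td(p)=2n$. A set of edges is \emph{independent} if its squared lengths in a generic framework are algebraically independent over $k$. This defines the rigidity matroid. We denote its rank function by $r$ and regard its circuits as graphs. Circuits are connected, and $K_5$ is dependent by the Cayley--Menger relation. A generic framework $(G,p)$ is rigid if and only if $r(G)=r(K_n)$, see \cite{NOP}.

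The stabiliser in $\G$ of a generic point is finite, and is trivial when $\ell=0$. Hence the $\G$-invariant rational functions of $n\geq 1$ generic points have transcendence degree at most $2n-\ell$. In particular $r(G)\leq2n-\ell$.

Given generic placements $p$ and $q$, we call a pair $uv$ \emph{symmetric} if $q_u=gp_u$ and $q_v=gp_v$ for some $g\in\G$. Such a $g$ is unique, even in the complexification of $\G$, since a pair fixed by some $g\neq1$ has transcendence degree at most $\ell+2<4$. Rosenlicht's theorem \cite{Ros} states that the invariant rational functions of an algebraic group action separate the orbits in a dense open set. Thus $uv$ is symmetric if and only if all \emph{invariants of $uv$}, that is, $\G$-invariant rational functions on $\M^2$ defined over $k$, agree at $p$ and $q$. (The element $g$ is real because it is unique.) The invariants of the edges of a connected graph on a set $B$, with $|B|\geq2$, have transcendence degree exactly $2|B|-\ell$, since together with the position of one vertex they leave finitely many choices for the others.

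\begin{lem}\label{lem:path}
Let $v_0v_1\dots v_j$ be a path of symmetric pairs, with isometries $g_1,\dots,g_j$. If $|p_{v_0}-p_{v_j}|=|q_{v_0}-q_{v_j}|$, then $v_0v_j$ is symmetric with isometry $g_1$.
\end{lem}

\begin{proof}
The element $g_i^{-1}g_{i+1}$ fixes $p_{v_i}$, so is algebraic over $p_{v_i}$. Hence $p_{v_0}$ is generic over $p_{v_j}$ and $g_1^{-1}q_{v_j}=g_1^{-1}g_jp_{v_j}$. It is equidistant from these two points and $\M$ is not a plane, so they coincide.
\end{proof}

\section{Pairs of Points}\label{sec:pairs}

Put $Y=\M\times\M$. We identify $(x,y)\in\bC^3\times\bC^3$ with $(1,x,y,|x|^2-|y|^2)\in\bC^8$, and give $\bC^8$ the nondegenerate form
$$\langle(s,x,y,t),(s',x',y',t')\rangle=st'+s't-2x\cdot x'+2y\cdot y'.$$
Then $(x,y)$ and $(x',y')$ are \emph{orthogonal} precisely when $|x-x'|^2=|y-y'|^2$. If $g$ is an isometry and $x_1,x_2,x_3$ are real and not collinear, then the points orthogonal to all $(x_i,gx_i)$ form the graphs of $g$ and $g\sigma$, where $\sigma$ is the reflection in the plane $x_1x_2x_3$.

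\begin{lem}\label{lem:three}
Let $p_1,p_2,p_3$ and $q_1,q_2,q_3$ be non-collinear triples of real points, each point being generic on $\M$. Suppose that the plane of at least one triple is not a mirror. Let $\Sigma\subseteq Y$ be an irreducible variety of dimension at least two which is orthogonal to each $(p_i,q_i)$. Then $\Sigma$ is the graph of some $g\in\G$ with $gp_i=q_i$ for all $i$.
\end{lem}

\begin{proof}
We may assume that the reflection $\sigma$ in the plane $p_1p_2p_3$ is not in $\G$. The map $x\mapsto(|x-p_i|^2)_i$ is a finite map $\bC^3\to\bC^3$ with fibres $\{x,\sigma x\}$, and likewise for the $q_i$. So both projections $\Sigma\to\M$ are finite and surjective, and the second is birational. If $\nu:\widetilde\M\to\M$ is the normalisation, we therefore have a surjective morphism $\phi:\widetilde\M\to\M$ with
$$|\phi(w)-p_i|^2=|\nu(w)-q_i|^2\qquad(w\in\widetilde\M,\ i=1,2,3).$$
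Choose $w$ with $\phi(w)=p_1$ and put $y=\nu(w)$. The function $|\nu-q_1|^2=|\phi-p_1|^2$ lies in the square of the maximal ideal of $w$. Since $\widetilde\M$ and $\nu$ are defined over $k$, each $\partial w$ is a Zariski tangent vector at $w$, and so $(y-q_1)\cdot\partial y=0$. Applying $\partial$ to $|y-q_1|^2=0$ now gives $(y-q_1)\cdot\partial q_1=0$. Hence $y=q_1$ by (\ref{eq:normal}), and $|p_1-p_i|=|q_1-q_i|$ for all $i$. The same holds at $p_2$, so the triples are congruent. Thus $\Sigma$ lies in the graph of an isometry $g$ with $gp_i=q_i$, and $g\M=\M$.
\end{proof}

\begin{lem}\label{lem:lines}
Let $(p_1,p_2)$ and $(q_1,q_2)$ be real generic points of $\M^2$, defined over a countable algebraically closed field $F\supseteq k$. Let $l,l'$ be real lines on $\M$, neither defined over $F$. Suppose that $\iota:l\to l'$ is an isometry with $|x-p_i|=|\iota x-q_i|$ for all $x\in l$ and $i=1,2$. Then $\iota$ extends to some $g\in\G$ with $gp_i=q_i$.
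\end{lem}

\begin{proof}
The lines on $\M$ form a family of dimension at most one. Let $R,R'$ be the smooth projective models of the loci of $l,l'$ over $k$; each of these families sweeps out $\M$. The squared distance $\rho_x$ from a point $x$ to a line is a rational function on $R$ and on $R'$. For generic $x\in\M$ it has a zero but is not identically zero, so is nonconstant. Hence $l'$ is algebraic over $F(l)$. So is $\iota$, since it matches the feet of the perpendiculars from $p_i$ and $q_i$. The smooth projective model $T$ of the locus of $(l,l',\iota)$ over $F$ is thus a curve which maps onto $R$ and $R'$. On $T$ we have $\rho_{p_i}=\rho_{q_i}$, and the squared distance $\eta$ between the two feet is the same for both lines.

Choose a point of $T$, with images $c\in R$ and $c'\in R'$, such that the line $c$ contains $p_1$. Then $c$ is generic in $R$, and $p_2$ is generic over $c$. So $\rho_{p_1}$ vanishes to order at least two at $c$, while $\rho_{p_2}$ and its derivative are nonzero there. Comparing the orders of $\rho_{p_1}$ and $\rho_{p_2}-\rho_{p_2}(c)$ on $T$ shows that $\rho_{q_1}$ vanishes to order at least two at $c'$. Also $\rho_{q_2}(c')\neq0$. Since $q_1$ and $q_2$ are conjugate over $k$, the point $c'$ cannot be defined over $k$. It is therefore conjugate to $l'$, and the foot $y$ of the perpendicular from $q_1$ to $c'$ is defined. Applying $\partial$ to $\rho_{q_1}(c')=0$ gives $(y-q_1)\cdot\partial q_1=0$, so $y=q_1$ by (\ref{eq:normal}). Consequently
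$$|q_1-q_2|^2=\rho_{q_2}(c')+\eta=\rho_{p_2}(c)+\eta=|p_1-p_2|^2 .$$

As $l,p_1,p_2$ affinely span $\bR^3$, the map $\iota$ extends to a unique isometry $g$ with $gp_i=q_i$. If $g$ is defined over $F$ then it maps all the lines of $R$ into $\M$, and $g\in\G$. Suppose that it is not. Choose Cartesian coordinates in the source and target, defined over $F$, with $x_3$-axes $p_1p_2$ and $q_1q_2$, in which $g$ is a rotation about the $x_3$-axis. It multiplies $w=x_1+ix_2$ by some $s$ and $\bar w=x_1-ix_2$ by $s^{-1}$. The function $s$ is nonconstant on $T$, so has a zero. Let $l_0,l_0'\subset\bP^3$ be the corresponding lines, and let $x_0$ be the homogenising coordinate.

The only Pl\"ucker coordinates multiplied by $s^{-1}$ are $\bar w\wedge x_3$ and $\bar w\wedge x_0$. If one of these is nonzero on $l_0$, then $l_0'$ lies in the plane $w=0$. Otherwise $l_0$ lies in the plane $\bar w=0$ or contains the point $\bar w=x_3=x_0=0$. The two axes are generic lines of $\bC^3$. So this point is generic on the conic $x_0=|x|^2=0$, and each of the two planes is generic in the two-parameter family of planes tangent to this conic. A line defined over $k$ can have none of these incidences. Any other line of $R$ or $R'$ is conjugate to $l$ or $l'$, so it misses the conic and lies in just two tangent planes, which have transcendence degree at most one. This is a contradiction.
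\end{proof}

Let $\gamma,\gamma'$ be ellipses, hyperbolas or parabolas. We call a real affine bijection $A:\gamma\to\gamma'$ an \emph{Ivory map} if $|Ax|^2-|x|^2$ agrees on $\gamma$ with an affine function. Isometries are Ivory maps, as are inverses and compositions of Ivory maps.

\begin{lem}\label{lem:conic}
An Ivory map between congruent conics is an isometry. Hence the Ivory maps between any two conics form a family of dimension at most one.
\end{lem}

\begin{proof}
We may suppose that $A$ maps a conic $f=0$ in $\bR^2$ to itself. Let $P$ be the matrix of the quadratic part of $f$, and $A_0$ the linear part of $A$. Then $f\circ A=\kappa f$ and $A_0^TA_0=\Id+cP$ for some $\kappa,c$. If the conic has a centre then $A$ fixes it, so $\kappa=1$. For a parabola, $\kappa>0$ and $A_0$ multiplies the kernel of $P$ by $\kappa$ while preserving lengths in it, so again $\kappa=1$. Hence $(A_0^m)^TA_0^m=\Id+mcP$ for all integers $m$. These matrices are positive definite, so $c=0$.
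\end{proof}

\begin{lem}\label{lem:torsion}
Let $g$ be an isometry of $\bR^3$, and let $x\in\M\cap g^{-1}\M$ satisfy $\td(g,x)=7$. Then the component of $\M\cap g^{-1}\M$ through $x$ is not planar.
\end{lem}

\begin{proof}
The pairs $(g,x)$ with $x,gx\in\M$ form a variety isomorphic to $\M^2\times O(3)$, and our pair is generic in one of its two components. So it suffices, for $\M'$ equal to $\M$ or its mirror image, to position $\M$ and $\M'$ so that they meet transversally in a curve with nonzero torsion at some point.

Since $\M$ has a point which is not umbilic, we can position the surfaces as graphs $z=ax^2+bxy+cy^2+ex^3+\cdots$ and $z=a'x^2+\cdots$, with $0<a<a'$ and $b\neq0$. Rotate the first about the $x$-axis through $\pm\theta$, where $\cos\theta=a/a'$. Its section by the plane $y=0$ becomes
$$z=a'x^2+a'(e/a\pm b\tan\theta)x^3+\cdots.$$
For at least one sign, the two sections agree to second order but not to third. The surfaces then meet in a curve $y=\mu x^3+\cdots$, $z=a'x^2+\cdots$ with $\mu\neq0$.
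\end{proof}

\section{Curves on Confocal Quadrics}\label{sec:confocal}

Let $\gamma,\tilde\gamma\subset\M$ be irreducible nonplanar curves with Zariski dense real points, and let $A,\tilde A$ be invertible real affine maps which carry them into $\M$. We assume that none of $\gamma,\tilde\gamma,A\gamma,\tilde A\tilde\gamma$ is defined over $k$, and that the graphs $\Gamma,\tilde\Gamma\subset Y$ of $A|_\gamma$ and $\tilde A|_{\tilde\gamma}$ are orthogonal. Their linear spans $\Lambda,\tilde\Lambda\subset\bC^8$ then have dimension four, and $\tilde\Lambda=\Lambda^\perp$. We identify each with $\bC^4$ using the first four coordinates. The vector of $\Lambda$ above $(1,x)$ is
$$\xi(x)=(1,x,Ax,|x|^2-|Ax|^2+Q(x)),$$
where $Q$ is a real polynomial of degree at most two which vanishes on $\gamma$. We have $\langle\xi(x),\xi(x)\rangle=2Q(x)$. Define $\tilde Q$ in the same way. Orthogonality becomes a form of Ivory's identity:
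\begin{equation}\label{eq:ivory}
|Ax-\tilde Ay|^2=|x-y|^2+Q(x)+\tilde Q(y)\qquad(x,y\in\bR^3).
\end{equation}
Thus $\tilde Q(y)=-\min_x(Q(x)+|x-y|^2)$, and each of $Q,\tilde Q$ is a rational function of the other.

\begin{prop}\label{prop:confocal}
The coefficients of $Q$ satisfy $\td(Q)\leq7$.
\end{prop}

We use three standard results. By the uniform position theorem \cite[Chapter III]{ACGH}, any three points of a generic plane section of an irreducible nonplanar curve form a generic triple on the curve. By Bertini's theorem, a generic plane section of an irreducible surface is irreducible. By the Hodge index theorem \cite[Chapter V]{Har}, divisors on a smooth projective surface satisfy $D_1^2D_2^2\leq(D_1\cdot D_2)^2$ whenever $D_1^2>0$.

\begin{proof}
Suppose that $\td(Q)=\td(\tilde Q)\geq8$. We may assume that $d=\deg\gamma\geq\deg\tilde\gamma$. Let $s\leq3$ be the dimension of the space of polynomials of degree at most two which vanish on $\gamma$. Then $\td(\gamma)\geq8-s\geq5$, and similarly $\td(\tilde\gamma)\geq5$.

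For general $x\in\gamma$, the span of $\xi(x)$ and the tangent space of $Y$ at $\xi(x)$ has dimension five, and meets $\Lambda$ in dimension at least two. So some nonzero $\zeta(x)\in\tilde\Lambda$ is orthogonal to this span. Such a vector has the form
\begin{equation}\label{eq:zeta}
\zeta(x)=\kappa\,\xi(x)+\alpha\,(0,n,0,2x\cdot n)+\alpha'(0,0,n',-2Ax\cdot n'),
\end{equation}
where $n=\nabla h(x)$ and $n'=\nabla h(Ax)$. Make any choice of $\zeta$ which is rational in $x$. Its image $z(x)=\kappa(1,x)+\alpha(0,n)$ in $\bC^4$ is a projective point of the normal line to $\M$ at $x$. Define $\tilde z$ on $\tilde\gamma$ similarly. Let $\T_1\subseteq\bC^4\otimes\bC^4$ be spanned by the tensors $(1,x)\otimes z(x)$, $x\in\gamma$. Let $\T$ be spanned by $\T_1$ and the tensors $\tilde z(y)\otimes(1,y)$, $y\in\tilde\gamma$.

Each $k$-derivation $\partial$ gives a bilinear form $\langle\partial\xi,\zeta\rangle=-\langle\xi,\partial\zeta\rangle$ on $\Lambda\times\tilde\Lambda$. These forms make up the tangent space of the locus of $\Lambda$ in the Grassmannian, which has dimension $\td(\Lambda)\geq8$. They annihilate $\T$, because $\partial\xi$ is tangent to $Y$ whenever $\xi\in Y$. Hence $\dim\T\leq8$.

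\begin{claim}\label{c:degree}
We have $d\leq4$. If $d=4$ then the values of $z$ span $\bC^4$ and $\T=\T_1$.
\end{claim}

\begin{proof}
Let $a,b$ be the dimensions of the spans of the values of $z,\tilde z$. As $\M$ is not a sphere or a plane, its normals do not all pass through one projective point. So if $a=1$ then $\gamma$ is algebraic over the point $z$, contradicting $\td(\gamma)\geq5$. Hence $a\geq2$, and similarly $b\geq2$.

Let $\mathcal V,\mathcal W$ be the spaces of functions on $\gamma$ spanned by the coordinates of $(1,x)$ and of $z$. Then $\dim\T_1$ is the dimension of the span $\mathcal{VW}$ of their products. Take a generic $v\in\mathcal V$ and $t=\min\{d,a+2,5\}$ of its zeros. By uniform position, for each of these points some product is nonzero there and zero at the other $t-1$: use the factor from $\mathcal V$ for two points and the factor from $\mathcal W$ for the rest. Since $v\mathcal W$ vanishes at all $t$ points, $\dim\T_1\geq a+t$. This proves the claim when $a=4$.

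Suppose that $a\leq3$ and $d\geq4$, so that $t\geq4$. Factor out the span of the values of $z$ from the second copy of $\bC^4$. This kills $\T_1$. The dimension of the image of $\T$ is that of the product of two spaces of functions on $\tilde\gamma$, of dimensions $b$ and $4-a$. Considering orders of vanishing at a smooth point shows that it is at least $b+3-a$. Thus $\dim\T\geq t+b+3\geq9$, a contradiction.
\end{proof}

\begin{claim}
The surface $\M$ is a quadric.
\end{claim}

\begin{proof}
Put $m=\td(\gamma)$. The curve $\gamma$ is still transcendental over $m-1$ generic points on it, so another of its conjugates passes through these points. Its strict transform on a resolution of the projective closure of $\M$ therefore has self-intersection at least $m-1$. The Hodge index theorem gives $(7-s)\deg h\leq d^2$. If $d=3$ then $s=3$, and if $d=4$ then $s\leq2$. So $\deg h=2$, except possibly when $d=4$, $s=2$ and $\deg h=3$.

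In that case $\gamma$ is the complete intersection of $Q$ and another quadric $Q'$. After homogenising, $h=l_1Q+l_2Q'$ for linear forms $l_1,l_2$, which are independent since $h$ is irreducible. The plane $l_2=0$ has a reducible section, so its transcendence degree is at most two. On this plane $Q$ is a factor of $h$, so its restriction is determined up to a scalar and finitely many choices. Hence $\td(Q)\leq2+1+4=7$, a contradiction.
\end{proof}

Note that $Q$ is not a multiple of $h$, as $\td(Q)\geq8$. Two cases remain.

\smallskip\noindent
{\bf Case 1}: $d=4$. Here $\gamma$ is the complete intersection of $h$ and $Q$, so $h\circ A=c_1h+c_2Q$. Differentiating shows that we can take $(\kappa,\alpha,\alpha')=(2c_2,-c_1,-1)$ in (\ref{eq:zeta}). Then $z(x)=\Phi(1,x)$ for a linear map $\Phi$, which is invertible by Claim \ref{c:degree}. So $c_2\neq0$, and projectively $\Phi$ is an affine map $x\mapsto x+c\nabla h(x)$.

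Since $\T=\T_1$, for $y\in\tilde\gamma$ the tensor $\tilde z(y)\otimes\Phi^{-1}(1,y)$ is a combination of tensors $(1,x)\otimes(1,x)$ with $x\in\gamma$. It is therefore symmetric and annihilated by $h$ and $Q$. Hence $\tilde\gamma=\Phi\gamma$, and $\tilde z(\Phi x)$ is the point $x$. If $c=0$ then $\gamma=\tilde\gamma$, and (\ref{eq:ivory}) at real points gives $A=\tilde A$. But then $\Lambda=\Lambda^\perp$ and $Q=0$. So $c\neq0$, and the chord from $x$ to $\Phi x$ is normal to $\M$ at both ends.

We have $\nabla h(\Phi x)=(\Id+cP)\nabla h(x)$, where $P$ is the Hessian of $h$. Thus $\nabla h(x)$ is an eigenvector of $P$. Since a generic point of $\gamma$ is generic on $\M$, all normals to $\M$ lie in one eigenspace of $P$. According as its dimension is one, two or three, $\M$ is a plane, a circular cylinder or a sphere. This contradicts $\ell\leq1$.

\smallskip\noindent
{\bf Case 2}: $d=3$. Both curves are twisted cubics. So $Q$ and $\tilde Q$ belong to the Zariski closed set $\mathcal R$ of polynomials whose quadratic homogenisation vanishes on some line of the projective closure of $\M$. The line $l$ residual to $\gamma$ is real. We have $\td(l)\leq1$, and the polynomials vanishing on $l$ form a space of dimension seven. So $l$ is generic in its ruling, and $Q$ is generic over $l$ in this space. Hence the rational map $Q\mapsto\tilde Q$ sends every polynomial vanishing on $l$ into $\mathcal R$, wherever it is defined.

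Put the origin at a real point of $l$ where $\M$ is smooth. At most two lines of $\M$ pass through it, and they are real. Choose a nonsingular real form $x^TPx$ which vanishes on $l$. For small $c\neq0$, the image of $c\,x^TPx$ is the nonsingular form $-c\,x^TP(\Id+cP)^{-1}x$. Every projective line on which this vanishes contains the origin. But for each real $x\neq0$,
$$x^TP(\Id+cP)^{-1}x=x^TPx-c|Px|^2+O(c^2)$$
is nonzero for all small $c\neq0$. So the image is not in $\mathcal R$, a contradiction.
\end{proof}

\section{Vertices of Degree Four}\label{sec:four}

Throughout this section $(H,p)$ and $(H,q)$ are equivalent generic frameworks with vertex set $V$, and \emph{no edge of $H$ is symmetric}. Put $\hat v=(p_v,q_v)\in Y$. For $Z\subseteq V$, put $\hat Z=(\hat v)_{v\in Z}$, and let $F_Z$ be the algebraic closure of $k(p_{V\setminus Z},q_{V\setminus Z})$. Let $e(Z)$ be the number of edges of $H$ meeting $Z$, let $N(Z)$ be the set of neighbours of $Z$ outside $Z$, and let $N[Z]=Z\cup N(Z)$. We suppose that $U\subseteq V$ is a set such that
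\begin{equation}\label{eq:count}
\td(\hat Z/F_Z)\geq4|Z|-e(Z)+1\qquad\text{for all nonempty }Z\subseteq U.
\end{equation}

A mirror has transcendence degree at most one, so cannot contain a generic triple. Since no edge is symmetric, Lemma \ref{lem:three} gives
\begin{equation}\label{eq:three}
\td(\hat v/\hat w_1,\hat w_2,\hat w_3)\leq1\quad\text{for distinct neighbours $w_1,w_2,w_3$ of $v$.}
\end{equation}
In particular no vertex of $U$ has degree three. Let $U_4$ be the set of vertices of $U$ of degree four. For $v\in U_4$, the locus $\Gamma_v$ of $\hat v$ over $F_{\{v\}}$ is a curve. It is orthogonal to $\hat w$ for each neighbour $w$, and by (\ref{eq:three}) it is algebraic over any three of these points. If $u,v\in U_4$ are adjacent then $\Gamma_v$ is thus defined over $F_{\{u\}}$, and hence
\begin{equation}\label{eq:perp}
\Gamma_u\text{ is orthogonal to }\Gamma_v.
\end{equation}

The four neighbours of $v$ are affinely independent in both frameworks. Subtracting the equations $|x-p_w|^2=|y-q_w|^2$ shows that $\Gamma_v$ is the graph of an invertible real affine map $A_v$ on a curve $\gamma_v\subset\M$, and that $|x|^2-|A_vx|^2$ is affine on $\gamma_v$. The span $\Lambda_v$ of $\Gamma_v$ therefore has dimension two, three or four, according as $\gamma_v$ is a line, another planar curve, or nonplanar. There are three kinds of vertex in $U_4$.
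\begin{itemize}
\item We call $v$ \emph{linear} if $\gamma_v$ is a line. Then $A_v$ is isometric on $\gamma_v$.
\item We call $v$ \emph{isometric} if it is not linear and the form vanishes on $\Lambda_v$. Then the points orthogonal to $\Gamma_v$ lie in the graphs of one or two isometries, each of which agrees with $A_v$ on $\gamma_v$.
\item Otherwise we call $v$ \emph{confocal}. Then either $\gamma_v$ is a conic, $A_v$ is an Ivory map on it and $\Lambda_v$ is nondegenerate, or $\gamma_v$ is nonplanar and the form has rank at least three on $\Lambda_v$.
\end{itemize}

\begin{lem}\label{lem:neighbour}
Let $v\in U_4$ be a vertex which is not linear, and let $w$ be a neighbour of $v$. Then $\td(\hat w/\Gamma_v)\leq1$. If $w\in U_4$ then $\Gamma_w$ is algebraic over $\Gamma_v$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the locus of $\hat w$ over $\Gamma_v$, which is orthogonal to $\Gamma_v$. Suppose that $\dim\Sigma\geq2$. If $v$ is isometric then $\Sigma$ is the graph of an element of $\G$ and $vw$ is symmetric. So $v$ is confocal. Choose a real generic triple on $\Gamma_v$. It does not lie in the graph of an isometry, so by Lemma \ref{lem:three} both of its planes are mirrors. This is impossible if $\gamma_v$ is nonplanar, as the planes are then generic. Hence $\gamma_v$ and $A_v\gamma_v$ are conics lying in mirrors.

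These mirrors contain $p_v$ and $q_v$ respectively, so are not defined over $k$. Thus $\ell=1$ and each belongs to a one-parameter family of mirrors. So they contain the axis of rotation, or are perpendicular to the direction of translation. Each conic is then a profile curve which sweeps out $\M$ under $\G^0$, and so the two are congruent. By Lemma \ref{lem:conic}, $v$ is isometric, a contradiction.

If $w\in U_4$ then $\Gamma_v$ is defined over $F_{\{w\}}$, so $\Gamma_w\subseteq\Sigma$ and hence $\Gamma_w=\Sigma$.
\end{proof}

\begin{prop}\label{prop:cycle}
Suppose that $D\subseteq U_4$ induces a cycle in $H$. Then:
\begin{itemize}
\item[(a)] $|D|\leq4$, and $N(D)$ consists of two vertices, both adjacent to all of $D$;
\item[(b)] if $|D|=4$ then $p$ and $q$ are congruent on $N[D]$;
\item[(c)] if $N(D)$ meets $U_4$ then $N[D]$ induces $K_5$.
\end{itemize}
\end{prop}

\begin{proof}
We first show that no $v\in D$ is linear. By (\ref{eq:count}), $\td(\hat D/F_D)\geq|D|+1$. Going round the cycle from $v$, each further vertex contributes at most one, by (\ref{eq:three}). So $\td(\hat v/F_D)\geq2$. The two edges from $v$ to $N(D)$ make each of $p_v,q_v$ algebraic over $F_D$ and the other, so both are generic over $F_D$. If $v$ were linear, Lemma \ref{lem:lines} would make these two edges symmetric. Lemma \ref{lem:neighbour} now implies that the curves $\Gamma_v$, $v\in D$, are all algebraic over one another.

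Suppose next that $v\in D$ is confocal, and let $u\in D$ be adjacent to $v$. By (\ref{eq:perp}), $u$ is not isometric, so is also confocal. We claim that $(\Lambda_u+\Lambda_v)^\perp$ contains only finitely many points of $Y$. If one of the curves is a conic then $\Lambda_u\cap\Lambda_v=0$, and this space has dimension one or is nondegenerate of dimension two. Otherwise it is the radical $\Lambda_u\cap\Lambda_v$ of $\Lambda_v$, which has dimension at most one. This proves the claim, so $\hat w$ is algebraic over $\Gamma_v$ for each common neighbour $w$ of $u$ and $v$.

If there are $j$ common neighbours then $N[\{u,v\}]$ has $8-j$ vertices. Each of its other $8-2j$ vertices has transcendence degree at most one over $\Gamma_v$, by Lemma \ref{lem:neighbour}. Since $p$ is generic,
\begin{equation}\label{eq:eight}
\td(\Gamma_v)\geq2(8-j)-(8-2j)=8.
\end{equation}
If either curve is a conic, then counting two planes and an Ivory map gives $\td(\Gamma_v)\leq7$ by Lemma \ref{lem:conic}. So both are nonplanar, and Section \ref{sec:confocal} applies with $\Gamma=\Gamma_v$ and $\tilde\Gamma=\Gamma_u$. We have $Q(p_w)=0$ for each neighbour $w$ of $u$, and $\tilde Q(p_w)=0$ for each neighbour $w$ of $v$. A common neighbour is placed at the unique singular point of $Q$. Moreover $Q(p_u)\neq0$, since otherwise (\ref{eq:ivory}) with $x=y=p_u$ puts $\hat u$ in $\Lambda_u\cap\Lambda_v$, whereas $\hat u$ is not algebraic over $\Gamma_u$. So $Q$, and similarly $\tilde Q$, cuts $\M$ in a curve. The count (\ref{eq:eight}) now gives $\td(Q)\geq8$, contradicting Proposition \ref{prop:confocal}.

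Hence every $v\in D$ is isometric. For an isometric vertex $v$ and a neighbour $w$, let $g_{vw}$ be an isometry whose graph contains $\Gamma_v$ and $\hat w$. It is algebraic over $\Gamma_v$. It is not in $\G$, so $\gamma_v$ is a component of $\M\cap g_{vw}^{-1}\M$, and $\Gamma_v$ is algebraic over $g_{vw}$. Fix $g=g_{vw}$ with $v\in D$. By Lemma \ref{lem:neighbour}, each vertex of $N[D]$ has transcendence degree at most one over $g$, so $\td(g)\geq|N[D]|\geq5$. An isometry which takes one line of $\M$ to another has transcendence degree at most four. Thus each $u\in N(D)\cap U_4$ is also isometric, by (\ref{eq:perp}).

Let $Z$ be $D$, or $D\cup\{u\}$ for such a $u$. The same count gives $|N[Z]|\leq\td(g)\leq6$. Suppose that $|N[Z]|=6$. By Lemma \ref{lem:torsion}, $\gamma_v$ is nonplanar for all $v\in Z$. So all the $g_{vw}$ with $v\in Z$ coincide, and $q=gp$ on $N[Z]$. If $Z$ induces $i(Z)$ edges then $e(Z)=4|Z|-i(Z)$, and (\ref{eq:count}) yields
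$$i(Z)-|Z|+1\leq\td(g/F_Z)\leq\begin{cases}3&\text{if }|N(Z)|=1,\\1&\text{if }|N(Z)|=2,\\0&\text{if }|N(Z)|\geq3,\end{cases}$$
where the second inequality holds because $gp_w=q_w$ for $w\in N(Z)$.

For $Z=D$ the left side is one and $|N(D)|\geq2$. So either $|N[D]|=6$, $|N(D)|=2$ and $|D|=4$, or else $|N[D]|=5$, $|N(D)|=2$ and $|D|=3$. This proves (a) and (b). For $Z=D\cup\{u\}$ the left side is $|D|$ and $|N(Z)|=5-|D|$, which is impossible. So $|N[Z]|=5$ in this case, and (c) follows.
\end{proof}

\section{Circuits and Rigidity}\label{sec:circuits}

Let $K_6^{=}$ denote $K_6$ with two disjoint edges deleted. We call a graph \emph{exceptional} if it is $K_5$, or if $\ell=0$ and it is $K_6^{=}$.

\begin{thm}\label{thm:circuit}
Let $(G,p)$ and $(G,q)$ be equivalent generic frameworks on $\M$, and let $C\subseteq G$ be a circuit with an edge which is not symmetric. Then $C$ is exceptional, $p$ and $q$ are congruent on $V(C)$, and no symmetric edge of $G$ meets $V(C)$.
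\end{thm}

\begin{proof}
Let $S$ be the set of symmetric edges of $G$. When $\ell=1$, a \emph{body} is the vertex set $B$ of a nontrivial component of $(V,S)$, and $L_B$ is the field generated by the values of the invariants of its edges. When $\ell=0$, a body is a set $B=\{w\}$ with $w$ incident with $S$, and $L_B=k(p_w)=k(q_w)$. In both cases $\td(L_B)=2|B|-\ell$. Let $L_0$ be generated by $k$ and all the $L_B$. It contains the squared lengths of $S$, so those of $E(C)\setminus S$ are algebraically dependent over $L_0$. Let $H$ be a minimal subset of $E(C)\setminus S$ with this property, and let $L$ be the algebraic closure of the field generated by $L_0$ and the squared lengths of $H$. Then $\td(L)=\td(L_0)+|H|-1$.

Let $q'$ be a real point of the locus of $q$ over $L$ which is generic over $L(p)$. It is a generic placement with the same lengths on $H$ and the same invariants on $S$ as $q$. If $\phi(p)=\phi(q')$ for a rational function $\phi$ over $k$, then this value lies in $L$, and so equals $\phi(q)$. Thus no edge of $H$ is symmetric for $p,q'$, and any distance common to $p,q'$ is common to $p,q$. Using only the edges of $S\cup H$ from now on, we may therefore replace $q$ by $q'$ and assume that
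$$\td(p,q)=4|V|-\td(L).$$

We use the notation of Section \ref{sec:four} for the graph $(V,H)$. Let $U$ be the set of vertices incident with $H$ which lie in no body. For nonempty $Z\subseteq U$, the field generated by $L_0$ and the edges of $H$ which miss $Z$ has transcendence degree $\td(L)+1-e(Z)$, by the minimality of $H$. It is algebraic over each of $p_{V\setminus Z}$ and $q_{V\setminus Z}$, so $\td(F_Z)\leq4|V\setminus Z|-\td(L)-1+e(Z)$. Subtracting gives (\ref{eq:count}). For a body $B$ met by $H$, the same argument with $L_B$ omitted gives
\begin{equation}\label{eq:body}
\td(\hat B/F_B)\geq2|B|+\ell+1-e(B).
\end{equation}

The lengths at a vertex of degree one or two are algebraically independent over the positions of the other vertices. So minimality and (\ref{eq:three}) imply that all vertices of $U$ have degree at least four. Suppose that $H$ meets $b$ bodies. The bound on invariant functions in Section \ref{sec:generic}, applied to $U$ and these bodies, gives $|H|-1\leq2|U|+\ell b-\ell$. No edge of $H$ lies inside a body, by Lemma \ref{lem:path}. Counting ends of edges, we obtain
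\begin{equation}\label{eq:degrees}
\sum_{v\in U}(\deg_Hv-4)+\sum_Be(B)\leq2+2\ell(b-1).
\end{equation}

\smallskip\noindent
{\bf Case 1}: $b\geq1$ and $\ell=0$. Let $\{w\}$ be a body met by $H$, with $q_w=gp_w$ and $g\in\G$. If $wu$ is the only edge of $H$ at $w$, then $p_w$ is generic over $\hat u$ by (\ref{eq:body}). As it is equidistant from $p_u$ and $g^{-1}q_u$, the edge $wu$ is symmetric, a contradiction. So (\ref{eq:degrees}) gives $b=1$, $\deg_Hw=2$ and $U=U_4$. Then $U$ contains an induced cycle, and Proposition \ref{prop:cycle}(a,c) shows that $H$ contains $K_5$. By minimality $H=K_5$, contradicting $\deg_Hw=2$.

\smallskip\noindent
{\bf Case 2}: $b\geq1$ and $\ell=1$. By (\ref{eq:degrees}), some body $B$ has $1\leq e(B)\leq2$. The field $L_B$ confines $q_B$ to finitely many $\G^0$-orbits, and the length of an edge leaving $B$ is not constant on the orbit of $q_B$. So $q_B$ is algebraic over $F_B(p_B)$. Now (\ref{eq:body}) shows that $e(B)=2$ and that $p_B$ is generic over $F_B$. Let the two edges be $w_iu_i$, with $w_i\in B$. Near $\hat B$, its locus over $F_B$ is the graph of a real analytic map which preserves the invariants generating $L_B$. Writing $\G^0=\{\rho_\theta\}$, we obtain a function $\theta'$ of small $\theta$, with $\theta'(0)=0$, such that
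\begin{equation}\label{eq:orbit}
|\rho_\theta p_{w_i}-p_{u_i}|^2=|\rho_{\theta'}q_{w_i}-q_{u_i}|^2\qquad(i=1,2).
\end{equation}
Put $w=w_1$ and $u=u_1$. After applying to $q$ an element of $\G$ defined over $k$, we may assume that $q_w\in\G^0p_w$. We claim that $q_u\in\G^0p_u$.

For rotations, the left side of (\ref{eq:orbit}) has the form $\alpha_i-\beta_i\cos(\theta+\theta_i)$, where $\theta_1\not\equiv\theta_2\pmod\pi$ by genericity. The right side is similar. So $(\cos\theta',\sin\theta')$ is an invertible affine function of $(\cos\theta,\sin\theta)$, which forces $\theta'=\pm\theta$. Hence, in cylindrical coordinates, $\beta_1=2r_wr_u$ and $\alpha_1=r_w^2+r_u^2+(z_w-z_u)^2$ are the same for $p$ and $q$. So is $r_u$, and so is $z_u$ because $z_w$ is transcendental over $F_B$.

For translations, the left side is $(\theta+\theta_i)^2+\alpha_i$ with $\theta_1\neq\theta_2$, and the right side is similar. Subtracting the two equations shows that $\theta'$ is affine in $\theta$, so $\alpha_1$ is the same for $p$ and $q$. After projecting to a cross-section of $\M$, the point $p_w$ is therefore equidistant from $p_u$ and $q_u$. It is generic over $F_B$ and the cross-section is not a line, so $p_u$ and $q_u$ have the same projection.

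This proves the claim. We may move $q$ by $\G^0$ so that $q_w=p_w$. Then $q_u$ is $p_u$, or its reflection in the mirror through $p_w$ perpendicular to the orbits. So $wu$ is symmetric, a contradiction.

\smallskip\noindent
{\bf Case 3}: $b=0$. Now $p_U$ is generic over $L_0$, so $H$ is dependent over $k$. Thus $H=C$, and $C$ meets no symmetric edge. We may assume that $C\neq K_5$. Let $W$ be the set of vertices of degree more than four in $C$. By (\ref{eq:degrees}), $|W|\leq2$, so every component of $C-W$ contains an induced cycle $D$. Proposition \ref{prop:cycle} gives $N(D)=W$, so $D$ is the whole component. It also gives $|W|=2$, so $\ell=0$ and both vertices of $W$ have degree five. Each is adjacent to every vertex of $C-W$. Hence there is just one component, $|D|=4$ and $C=K_6^{=}$. Congruence follows from Proposition \ref{prop:cycle}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laman}]
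The conditions for independence are necessary by Section \ref{sec:generic}. For sufficiency we show that each circuit $C\neq K_5$ has more than $2|V(C)|-\ell$ edges. This is clear if $C$ is exceptional. Otherwise take a generic $p$, let $L$ be the algebraic closure of the field generated over $k$ by its edge lengths, and let $q$ be a real point of the locus of $p$ over $L$ which is generic over $L(p)$. By Theorem \ref{thm:circuit} all edges of $C$ are symmetric, so the values of their invariants lie in $L$. Hence $|E(C)|-1=\td(L)\geq2|V(C)|-\ell$.

Adding vertices of degree two to $K_5-e$ when $\ell=1$, or to the octahedron when $\ell=0$, now shows that $r(K_n)=2n-\ell$ for $n\geq6-\ell$. The statement on rigidity follows.
\end{proof}

\section{Global Rigidity}\label{sec:global}

We keep the hypotheses of Theorem \ref{thm:main}. By Theorem \ref{thm:laman}, $(G,p)$ is redundantly rigid if and only if $r(G)=2n-\ell$ and every edge lies in a circuit. We begin with sufficiency.

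\begin{prop}\label{prop:sufficient}
In Theorem \ref{thm:main}, {\rm(a)} implies {\rm(b)}, and {\rm(b)} is equivalent to {\rm(c)}.
\end{prop}

\begin{proof}
Assume (a), and let $(G,q)$ be equivalent to $(G,p)$. Its edge lengths have transcendence degree $2n-\ell$, so $q$ is not collinear. Applying a generic element of $\G^0$ contributes $\ell$ further parameters, and so we may assume that $q$ is generic. Let $\bar G\supseteq G$ be the graph of all pairs which have the same distance in $p$ and $q$. We apply Theorem \ref{thm:circuit} to $\bar G$.

Suppose that some edge of $\bar G$ is symmetric. Since $G$ is connected and is covered by circuits, every edge of $G$ is symmetric. Adjacent edges have the same isometry. When $\ell=0$ this holds because generic points have trivial stabilisers. When $\ell=1$ it follows from Lemma \ref{lem:path}, as the two edges lie on a cycle. Hence $q=gp$ for some $g\in\G$.

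Suppose instead that no edge of $\bar G$ is symmetric. Then every circuit of $\bar G$ is exceptional and spans a clique, so every edge of $G$ lies in a $5$-clique of $\bar G$. Recall that a graph is $3$-degenerate if its vertices can be ordered so that each has at most three earlier neighbours. Exceptional graphs have minimum degree four. So each $3$-degenerate subgraph $J$ of $\bar G$ is independent, and its \emph{excess} $|E(J)|-2|V(J)|$ is at most $-\ell$. If a $5$-clique has $j=1,2,3,4$ vertices in $J$, we can add its other vertices to $J$, preserving $3$-degeneracy, with $9,8,6,3$ new edges respectively. This raises the excess by $1,2,2,1$.

A largest clique $X$ of $\bar G$ has a $3$-degenerate spanning subgraph of excess $|X|-6$. So $|X|\leq6-\ell<n$, and some $5$-clique $X'$ contains an edge of $G$ leaving $X$. It follows that $\ell=0$ and $|X|=5$, and that distinct intersecting $5$-cliques share one or four vertices. If they share four then their union contains the circuit $K_6^{=}$, and so is a $6$-clique, which is impossible. Thus $X\cup X'$ carries a $3$-degenerate graph of excess zero, and no third $5$-clique can meet it. Hence $G$ is the bowtie, a contradiction. This proves (b).

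Clearly (b) implies (c). The converse follows by applying what we have just proved to $K_n$, which satisfies (a).
\end{proof}

It remains to prove necessity. The argument follows those of \cite{Hdk} and \cite{JMN}, with a variation for the bowtie.

\begin{prop}\label{prop:necessary}
If $\M$ is tame then {\rm(b)} implies {\rm(a)} in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Assume (b). Then $r(G)=2n-\ell$. If $\ell=1$ then every point lies on a mirror, and reflecting one side of a cut vertex would contradict (b). So $G$ is $(\ell+1)$-connected. Supposing that (a) fails, we define a map $f$ and a function $\varphi$ on placements as follows.
\begin{itemize}
\item If $r(G-e)<r(G)$ for some edge $e$, then $f$ lists the squared lengths of $G-e$, and $\varphi$ is the squared length of $e$.
\item If $G$ is the bowtie, so that $\ell=0$, then $\varphi$ is the squared length of one edge of the second $K_5$. We consider only placements with $\varphi\neq0$. The map $f$ lists the squared lengths of the first $K_5$, and those of the second divided by $\varphi$.
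\end{itemize}
In both cases $\td(f(p))=2n-\ell-1$, and $\varphi(p)$ is transcendental over $f(p)$. Let $T$ be the set of real placements $q$ on $\M$ with $f(q)=f(p)$.

A placement fixed by a nontrivial element of $\G$ has transcendence degree at most $n+\ell<2n-\ell-1$, so $\G$ acts freely on $T$. For $q\in T$ and generic $g\in\G^0$ we then have $\td(gq)\geq2n-1$, so no vertex of $q$ is at a singular point of $\M$. Generic fibres of a morphism from a smooth variety are smooth, so $T$ is a manifold of dimension $\ell+1$. Hence $T/\G$ is a $1$-manifold. The critical values of $\varphi$ on it are algebraic over $f(p)$, so $\varphi(p)$ is a regular value.

We claim that the subset $T_0$ of $T/\G$ where $\varphi\leq\varphi(p)$ is compact. By tameness, if the placements of a connected graph with given lengths are unbounded modulo $\G$, then those lengths can be realised in a plane. In the first case, a component of $G-e$ with $n'$ vertices has rank at least $2n'-\ell-1$. So $n'\geq2$ (recall that $G-e$ is connected if $\ell=1$), and this rank exceeds the planar bound $2n'-3$. Thus $T/\G$ is compact. For the bowtie, the lengths of the first $K_5$ have transcendence degree nine, so they confine the shared vertex to a compact set of smooth points of $\M$. The second $K_5$ has a fixed nonplanar shape, so its size is bounded away from zero. The claim follows.

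A compact $1$-manifold has an even number of boundary points. Hence the boundary of $T_0$ contains an orbit other than that of $p$. It consists of placements equivalent to $p$, contradicting (b).
\end{proof}

Propositions \ref{prop:sufficient} and \ref{prop:necessary} prove Theorem \ref{thm:main}. The bowtie is a genuine exception. When $\ell=0$ it has rank $18$ by Theorem \ref{thm:laman}, and each edge lies in a $K_5$, so it is connected and redundantly rigid.

\section{Concluding Remarks}\label{sec:remarks}

\noindent1. On the cone, the only rigid non-complete graph with at most five vertices is $K_5-e$, which is not redundantly rigid. So the sufficiency conjectured in \cite{JMN} holds for all graphs. Necessity fails for some generic realisations of $K_5-e$. To see this, place its separating triangle as an equilateral triangle on the unit circle in the plane $x_3=0$, and its other vertices at $(0,0,2\epsilon)$ and $(0,0,\pm\epsilon)$, with $\epsilon$ small. Up to congruence, these are the only two realisations in $\bR^3$ with their edge lengths. A cone congruent to $\C$ has an equation
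$$|x|^2-2(a\cdot x)^2+b\cdot x+c=0,\qquad|a|=1,\quad4c=|b|^2-2(a\cdot b)^2.$$
Given $a$, the five points satisfy the first equation for some $b,c$ exactly when $-a_3^2=\pm2\epsilon^2(1-2a_3^2)$. For the plus sign there is no real solution, and this persists under perturbation of the points. For the minus sign there is a solution with $a_3=O(\epsilon)$. The last condition then reads $1-2\cos^23\theta=O(\epsilon)$, where $\theta$ is the longitude of $a$ measured from a vertex of the triangle, and it holds for some $\theta$ by continuity. So exactly one of the two realisations can be placed on $\C$, and nearby generic frameworks are globally rigid.

\smallskip
\noindent2. On the ellipsoid, consider $K_5$ with a new vertex of degree three. Put the new vertex at the top, its neighbours around the axis just below it, and another vertex at the bottom. Reflecting the new vertex in the plane of its neighbours puts it inside the convex hull of the others. So nearby generic frameworks are globally rigid, although they are not redundantly rigid. Thus seven vertices are needed in Theorems \ref{thm:jmn} and \ref{thm:main}.

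\smallskip
\noindent3. The conditions in Theorem \ref{thm:laman} can be tested in polynomial time, and hence so can condition (a) of Theorem \ref{thm:main}.

\smallskip
\noindent4. Tameness is used only in Proposition \ref{prop:necessary}. We have not determined whether (a) is necessary on all surfaces, since in general the configuration curve may escape to infinity or meet a singular curve of $\M$. Nor have we treated disconnected graphs when $\G$ is trivial.

\end{document}
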